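\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\cO}{\mathcal O}

\begin{document}

\begin{center}
{\large\bf On bounded regions of Euclidean signature\\ and the evolution of a quantum field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It has been proposed, in connection with A. D. Sakharov's hypothesis of signature change, that a region without time inside our Universe acts on quantum states as a non-unitary operator. I examine whether this operator exists. The region is bounded and static, and the matter is a free massive scalar field. Suppose that the thickness of the region vanishes at its edge as the $p$-th power of the distance, $p\ge1$. I prove that in four dimensions the path integral defines a non-zero bounded operator if and only if $p>3$. The operator is then local, independent of the cutoff and not proportional to a unitary one, and it creates a finite mean number of particles from the vacuum. For $p\le3$ this number diverges. In five or more dimensions it diverges for every bounded region with Lipschitz thickness.
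\end{abstract}

\section{Introduction}

In 1984 Sakharov suggested that ordinary regions U of spacetime may coexist with regions P of signature $(+,+,+,+)$ \cite{Sakh}. Shestakova \cite{Sh1} asked what a P region lying inside a U region would do to a quantum state. By means of the substitution $t\to-iy$ she represented the path integral over it as a matrix element of
\begin{equation}\label{formal}
\hat P=\exp[-\hat H(y_2-y_1)].
\end{equation}
She concluded that unitary evolution is interrupted by non-unitary steps,
\begin{equation}\label{chain}
\hat U(t_N,t_{N-1})\hat P_{N-1}\cdots\hat U(t_2,t_1)\hat P_1\hat U(t_1,t_0).
\end{equation}
The argument is formal, and its continuation \cite{Sh2} concerns a homogeneous model.

Let me recall what is known for quantum fields. Dray, Manogue and Tucker \cite{DMT} and White, Weinfurtner and Visser \cite{WWV} let the signature change everywhere in space at once. They matched classical modes, which is a prescription different from (\ref{formal}), and found infinite particle production. For such a homogeneous layer (\ref{formal}) presents no difficulty, since $\hat H$ is the total energy. Kontsevich and Segal \cite{KS} gave an axiomatic framework for operators associated with general layers between two disjoint hypersurfaces.

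For a bounded P region the two hypersurfaces meet along an edge, and $\hat H$ is the energy density integrated with a weight of compact support. This situation is understood in two-dimensional conformal theories. There the smeared energy is bounded below \cite{Fl,FH}, and Henriques and Tener \cite{HT} have constructed bounded operators for annuli whose boundaries partly coincide.

In four dimensions the known results are discouraging. Evolution between generic hypersurfaces is not unitarily implementable \cite{TV}. The normally ordered energy density, smeared over space, is unbounded below, as Ford, Helfer and Roman showed explicitly for the massless field \cite{FHR}. One may try a subtraction other than normal ordering, as in the general theory of quadratic Hamiltonians \cite{He,NNS,De}. In particular, Helfer \cite{He} proved that a classically positive Hamiltonian with bounded pair-creation part is bounded below whenever it exists as a self-adjoint operator. But his theorem requires a gap in the classical energy, and a weight which vanishes at an edge leaves no gap.

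In this paper I shall show that the operator (\ref{formal}) nevertheless exists in four dimensions if the edge is a sharp enough cusp, and I shall find the critical exponent of the cusp. To my knowledge, neither the construction nor the threshold has been given before. The metric is prescribed throughout, and only the matter field is quantized.

The path integral is defined and the results are stated in Section 2. Section 3 contains the main estimate. In Section 4 the cutoff is removed and the evolution (\ref{chain}) is examined. The cases in which the operator does not exist are treated in Section 5, and Section 6 is a discussion.

\section{The path integral over a bounded region without time}

Take Minkowski spacetime with $d\ge3$ space dimensions and cut it along a non-empty bounded open set $\cO$ of the hypersurface $t=0$. Insert into the cut the region
\begin{equation}\label{metric}
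ds^2=n(x)^2dy^2+dx^2,\qquad x\in\cO,\quad 0\le y\le1 .
\end{equation}
The proper thickness $n$ is a Lipschitz function on $\mathbb R^d$, positive in $\cO$ and zero outside. Both faces of the region are flat and totally geodesic, in agreement with the usual junction condition \cite{GH}. An outside observer assigns the whole region to one instant, as in Fig.~1(b) of \cite{Sh1}. The main example is
\begin{equation}\label{power}
n=w^p\quad\mbox{in }\cO=\{w>0\},\qquad p\ge1,
\end{equation}
where $w$ is a smooth function on $\mathbb R^d$ and $\nabla w\ne0$ on $\partial\cO$.

For a minimally coupled field of mass $m>0$, the Hamiltonian in the phase space path integral over (\ref{metric}) is
\begin{equation}\label{class}
\frac12\int n\,(\pi^2+|\nabla\phi|^2+m^2\phi^2)\,dx .
\end{equation}
Put $\omega=(m^2-\Delta)^{1/2}$ and $R=(\nabla,m)\,\omega^{-1}$, so that $R^*R=1$. In terms of $z=\omega^{1/2}\phi+i\omega^{-1/2}\pi$, the expression (\ref{class}) equals $\frac12\langle{\rm Im}\,z,\alpha\,{\rm Im}\,z\rangle+\frac12\langle{\rm Re}\,z,\beta\,{\rm Re}\,z\rangle$, where
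\[
\alpha=\omega^{1/2}n\,\omega^{1/2},\qquad \beta=\omega^{1/2}R^*nR\,\omega^{1/2}.
\]
Both operators are non-negative and map the Sobolev space $H^1$ boundedly into $L^2$. Below, $\|\cdot\|$ is the Hilbert space norm or the operator norm, and $\|T\|_\ell=(\Tr|T|^\ell)^{1/\ell}$. The sign $\lesssim$ hides a constant independent of the cutoff and of the running parameters.

Pair creation is governed by the difference $D=D[n]=\beta-\alpha$. It is bounded:
\begin{equation}\label{Dbound}
\|D[n]\|\le\sup|\nabla n| .
\end{equation}
Indeed, for a real Schwartz function $f$ put $u=e^{-\sigma\omega}\omega^{-1/2}f$ and $I(\sigma)=\int n(|\nabla u|^2+m^2u^2-u_\sigma^2)dx$. Then $I(0)=\langle f,Df\rangle$, $I(\infty)=0$ and $I'=-2\int u_\sigma\nabla n\cdot\nabla u\,dx$. It remains to note that $\int_0^\infty(\|u_\sigma\|^2+\|\nabla u\|^2)d\sigma\le\|f\|^2$.

To define the path integral, I keep finitely many modes. Let $V$ run through any increasing sequence of finite-dimensional real subspaces of $H^1$ whose union is dense in $H^1$. Let $\Pi_V$ be the $L^2$ projection onto $V$, and write $\alpha_V=\Pi_V\alpha\Pi_V$, and similarly $\beta_V$ and $D_V$. Up to a constant factor, the integral over the modes in $V$ is the kernel of
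\begin{equation}\label{cutoff}
\hat P_V=e^{-\hat H_V},\qquad
\hat H_V=\tfrac12\left(-\nabla_q\cdot\alpha_V\nabla_q+q\cdot\beta_Vq\right)-E_V,\qquad q\in V .
\end{equation}
These operators act on the Minkowski Fock space and leave the other modes unchanged. The constant $E_V$ is fixed by $\inf{\rm spec}\,\hat H_V=0$, so that $\|\hat P_V\|=1$. Let $\Omega$ be the vacuum and $\hat N$ the number operator. The state which emerges from the region when the vacuum enters it is
\[
\Psi_V=\hat P_V\Omega/\|\hat P_V\Omega\| .
\]

\medskip\noindent{\bf Theorem A.} {\it Let $d=3$ and let $n$ be smooth in $\cO$. Suppose that there are a number $0<a<1$ and a function $r$ with Lipschitz constant at most one, positive in $\cO$ and zero outside, such that
\begin{equation}\label{hyp}
|\nabla^kn|\le C_k\,n\,r^{-k}\quad(k=1,2,\ldots),\qquad
\int_\cO\Big(\frac nr\Big)^a\frac{dx}{r^3}<\infty .
\end{equation}
Then $\hat P_V$ converges strongly to $\hat P=e^{-\hat H}$, where $\hat H$ is self-adjoint, $\inf{\rm spec}\,\hat H=0$, and $\hat H$ does not depend on the sequence of cutoffs. The group $e^{-it\hat H}$ implements the classical flow of (\ref{class}). The states $\Psi_V$ converge in norm, and their mean particle number is bounded.}

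\medskip\noindent{\bf Theorem B.} {\it Let either $d=3$ and $n$ be given by (\ref{power}) with $1\le p\le3$, or $d\ge4$ and $n$ be any Lipschitz thickness. Then $\hat P_V\to0$ strongly, $\Psi_V\to0$ weakly and $\langle\Psi_V,\hat N\Psi_V\rangle\to\infty$.}

\medskip
The profile (\ref{power}) satisfies (\ref{hyp}), with $r$ a small multiple of $w$, when $(p-1)a>2$. Such an $a<1$ exists precisely for $p>3$. Thus the two theorems cover all $p\ge1$. The infinitely smooth profile $n=e^{-1/w}$ satisfies (\ref{hyp}) with $r$ a small multiple of $w^2$.

No other normalization of the path integral can help in Theorem B. If $c_V\hat P_V$ converges weakly, the numbers $c_V$ are bounded by the uniform boundedness principle, and so the limit is zero. For the same reason $c_V\hat P_V\Omega$ cannot converge weakly to a non-zero vector.

I shall need some standard formulas for Gaussian states. For a positive definite real matrix $X$ on $V$, let $\psi_X$ be the unit vector proportional to $e^{-q\cdot Xq/2}$, with the other modes in the vacuum. Its one-particle density matrix $\gamma$ satisfies
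\begin{equation}\label{gauss}
\gamma=\tfrac14(X+X^{-1}-2),\qquad
\langle\psi_X,\hat N\psi_X\rangle=\Tr\gamma,\qquad
\langle\Omega,\psi_X\rangle^{-4}=\det(1+\gamma).
\end{equation}
The vector $e^{-y\hat H_V}\Omega$ is a positive multiple of $\psi_{X(y)}$, where
\begin{equation}\label{ric}
X'=\beta_V-X\alpha_VX,\qquad X(0)=1 .
\end{equation}
The solution stays finite and positive because $X'\le\beta_V$ and $(X^{-1})'\le\alpha_V$. In particular,
\begin{equation}\label{overlap}
1+\langle\Psi_V,\hat N\Psi_V\rangle\le\langle\Omega,\Psi_V\rangle^{-4}\le\exp\langle\Psi_V,\hat N\Psi_V\rangle .
\end{equation}

\section{The edge of the region and states of low energy}

In this section and the next, the assumptions of Theorem A are in force. Since there is no gap, I create one by adding $\nu\hat N$ to $\hat H_V$, with $0<\nu\le1$, much as one gives the photon a mass in infrared problems. This replaces $\alpha_V$ and $\beta_V$ by the matrices
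\[
A=\alpha_V+\nu,\qquad B=\beta_V+\nu\qquad\mbox{on }V .
\]
The main estimate is that, for some $1<\ell<2$,
\begin{equation}\label{main}
\|B^{-1/2}D_VA^{-1/2}\|_\ell\lesssim\nu^{-1/2}.
\end{equation}
The strict inequality $\ell<2$ is what will allow $\nu$ to be removed.

\subsection*{A piece of unit size}

Let $\eta$ range over a set of smooth functions supported in the unit ball, with uniform bounds on each derivative. Fix a smooth function $0\le\chi\le1$ which equals one for $|x|\le3/2$ and is supported in $|x|<2$. Let the mass range over a bounded interval $(0,m_0]$. For $f\in H^1$ put
\[
v=\omega^{1/2}f,\qquad K=R^*\eta R-\eta,\qquad Tf=\chi Kv,\qquad T'f=\eta R(1-\chi)v .
\]
Since $(1-\chi)K=(1-\chi)R^*\eta R$, we have, with $v'=\omega^{1/2}f'$,
\begin{equation}\label{split}
\langle f,D[\eta]f'\rangle=\langle Kv,v'\rangle=\langle Tf,v'\rangle+\langle Rv,T'f'\rangle .
\end{equation}
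I claim that
\begin{equation}\label{local}
\|Tf\|_{H^{3/2}}\lesssim\|f\|,\qquad
\|T'f\|_{H^2}\lesssim\|f\|,\qquad
\|Tf\|_{H^2}\lesssim\|\chi Rv\|+\|f\| .
\end{equation}

Introduce the unit vector $\rho(\xi)=(\xi,m)/\omega(\xi)$ and write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. In momentum space the kernel of $K$ is a constant times
\[
\hat\eta(\xi-\xi')\,[\rho(\xi)\cdot\rho(\xi')-1]=-\tfrac12\,\hat\eta(\xi-\xi')\,|\rho(\xi)-\rho(\xi')|^2 .
\]
The distance $|\rho(\xi)-\rho(\xi')|$ is at most $2$, and also at most $2|\xi-\xi'|/\max(|\xi|,|\xi'|)$. Hence it is $\lesssim\langle\xi-\xi'\rangle/\max(\langle\xi\rangle,\langle\xi'\rangle)$. Since $\hat\eta$ and $\hat\chi$ decrease rapidly, Young's inequality shows that $K:H^\sigma\to H^{\sigma+2}$ is bounded for every $\sigma$, and that $[R,\chi]:H^{-1}\to L^2$ is bounded. As $\|v\|_{H^{-1/2}}\lesssim\|f\|$, the first inequality in (\ref{local}) follows.

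For the second, split the multiplier $R$ smoothly into parts supported in $|\xi|\le2$ and in $|\xi|\ge1$. The former is bounded between any two Sobolev spaces. The latter is a symbol of order zero, uniformly in the mass, so its convolution kernel is smooth and rapidly decreasing away from the origin. The supports of $\eta$ and $1-\chi$ are separated, and therefore $\eta R(1-\chi):H^{-1/2}\to H^2$ is bounded.

For the third, write $Kv=K\chi v+R^*T'f$ and use
\[
\|\chi v\|=\|R\chi v\|\le\|\chi Rv\|+\|[R,\chi]v\| .
\]

\subsection*{Summation over the pieces}

Take a Whitney partition of unity $\sum\zeta_j=1$ in $\cO$ adapted to $r$ (see \cite{Ho}, Section 1.4). Thus $\zeta_j\ge0$ is supported in a ball with centre $x_j$ and radius $r_j=r(x_j)/10$, we have $|\nabla^k\zeta_j|\lesssim r_j^{-k}$, and the doubled balls have bounded overlap. By (\ref{hyp}), $n$ is comparable with $n(x_j)$ on the doubled ball. Hence the numbers $\kappa_j=n(x_j)/r_j$ satisfy
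\begin{equation}\label{kappa}
\sum_j\kappa_j^a<\infty .
\end{equation}
In particular, they are bounded and summable.

The unitary dilation $f\mapsto f_j=r_j^{3/2}f(x_j+r_j\,\cdot)$ turns $D[n\zeta_j]$ into $\kappa_jD[\eta_j]$, with mass $mr_j$ and with $\eta_j=(n\zeta_j)(x_j+r_j\,\cdot)/n(x_j)$. This is a piece of unit size. Apply (\ref{split}) to it, return to the original variables, and multiply and divide by $\sqrt n$. Summation over $j$ gives
\begin{equation}\label{factor}
\langle f,Df'\rangle=\langle Lf,\sqrt n\,\omega^{1/2}f'\rangle+\langle\sqrt n\,R\,\omega^{1/2}f,L'f'\rangle,
\qquad L=\sum L_j,\quad L'=\sum L'_j .
\end{equation}
Here $L_jf$ and $L_j'f$ are the inverse dilations of $\kappa_j^{1/2}Tf_j$ and $\kappa_j^{1/2}T'f_j$, multiplied by $(n(x_j)/n)^{1/2}$. They are supported in the $j$-th doubled ball, where this factor is bounded. Because of the bounded overlap and (\ref{kappa}), the sums converge in $L^2$, and
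\[
L^*L\lesssim\sum L_j^*L_j,\qquad L'^*L'\lesssim\sum L_j'^*L'_j .
\]

The maps $\sqrt n\,\omega^{1/2}A^{-1/2}$ and $\sqrt n\,R\,\omega^{1/2}B^{-1/2}$ from $V$ to $L^2$ are contractions. For non-negative matrices and $\ell\le2$ we have Rotfel'd's inequality $\Tr(\sum M_j)^{\ell/2}\le\sum\Tr M_j^{\ell/2}$ \cite{Bh}. Therefore (\ref{factor}) gives
\begin{equation}\label{sum}
\|B^{-1/2}D_VA^{-1/2}\|_\ell^\ell\lesssim\sum_j\left(\|L_jB^{-1/2}\|_\ell^\ell+\|L'_jA^{-1/2}\|_\ell^\ell\right).
\end{equation}

Let $f\in V$ and $\langle f,Bf\rangle\le1$. In the dilated variables this implies $\|f_j\|\le\nu^{-1/2}$ and $\|\chi R\,\omega^{1/2}f_j\|\lesssim\kappa_j^{-1/2}$. By (\ref{local}), the norm of $\kappa_j^{1/2}Tf_j$ is $\lesssim\kappa_j^{1/2}\nu^{-1/2}$ in $H^{3/2}$ and $\lesssim\nu^{-1/2}$ in $H^2$. Interpolation gives, for $0<\varepsilon<1$,
\[
\|\kappa_j^{1/2}Tf_j\|_{H^{(3+\varepsilon)/2}}\lesssim\kappa_j^{(1-\varepsilon)/2}\nu^{-1/2}.
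\]
The same bound holds for $T'$ when $\langle f,Af\rangle\le1$, by the second inequality in (\ref{local}).

For functions supported in a fixed ball of $\mathbb R^3$, the $k$-th singular value of the inclusion $H^\sigma\subset L^2$ is $\lesssim k^{-\sigma/3}$. With $\sigma=(3+\varepsilon)/2$, the inclusion thus has finite norm $\|\cdot\|_\ell$ if $\ell>6/(3+\varepsilon)$. Choose $\varepsilon$ so small that $3(1-\varepsilon)/(3+\varepsilon)\ge a$, and fix $6/(3+\varepsilon)<\ell<2$. Then the $j$-th term of (\ref{sum}) is
\[
\lesssim\kappa_j^{(1-\varepsilon)\ell/2}\nu^{-\ell/2}\lesssim\kappa_j^a\,\nu^{-\ell/2}.
\]
Together with (\ref{kappa}), this proves (\ref{main}).

Let me note also that $D$ is compact. Each $D[n\zeta_j]$ is compact by (\ref{split}) and (\ref{local}), since the inclusion $H^{3/2}\subset H^{1/2}$ is compact on a ball. By (\ref{Dbound}), the norm of $D-\sum_{j\le k}D[n\zeta_j]$ is $\lesssim\sup_{j>k}\kappa_j$, which tends to zero.

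\subsection*{The ground state with a gap}

The ground state of $\hat H_V+\nu\hat N$ is $\Omega_{V,\nu}=\psi_X$, where $X$ is the positive solution of
\begin{equation}\label{XAX}
XAX=B .
\end{equation}
Put $\Lambda=B^{1/2}A^{-1/2}$. Denote the eigenvalues of $X$ by $e^{t_i}$ and the singular values of $\Lambda$ by $e^{u_i}$. By (\ref{XAX}), the matrix $O=A^{1/2}XB^{-1/2}$ is orthogonal, and $X$ is similar to $O\Lambda$. Weyl's theorem on eigenvalues and singular values \cite{Bh} then says that $(t_i)$ is majorized by $(u_i)$. That is, $\sum g(t_i)\le\sum g(u_i)$ for every convex function $g$. Take
\[
g(t)=\sinh^2(t/2)+|\sinh(t/2)|^\ell\lesssim|\sinh t|^\ell .
\]
The eigenvalues of $\gamma$ are $\sinh^2(t_i/2)$. The singular values of $B^{-1/2}D_VA^{-1/2}=\Lambda-(\Lambda^*)^{-1}$ are $2|\sinh u_i|$. So (\ref{main}) yields
\begin{equation}\label{number}
\Tr\gamma+\Tr\gamma^{\ell/2}\lesssim\nu^{-\ell/2}.
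\end{equation}

Let $e_V(\nu)$ be the ground state energy. By the Hellmann--Feynman formula, $e_V'(\nu)=\Tr\gamma$. Moreover, $e_V(\nu)\to0$ as $\nu\to0$ for fixed $V$, because Schwartz functions form a core for the quadratic operator (\ref{cutoff}). Since $\ell<2$, the bound (\ref{number}) can be integrated, and
\begin{equation}\label{low}
0\le\langle\Omega_{V,\nu},\hat H_V\Omega_{V,\nu}\rangle\le e_V(\nu)\lesssim\nu^{1-\ell/2}.
\end{equation}
Thus one can come arbitrarily close to the bottom of the spectrum with a number of particles which does not grow with the cutoff.

\section{Removal of the cutoff and evolution in time}

\subsection*{Compactness of the ground states}

I first show that, for fixed $\nu$, the vectors $\Omega_{V,\nu}$ form a relatively compact set. With $Y=X-1$, equation (\ref{XAX}) reads $AY+YA=D_V-YAY\le D_V$. Hence $Y\le\int_0^\infty e^{-\sigma A}D_Ve^{-\sigma A}d\sigma$. The same argument applies to $X^{-1}BX^{-1}=A$. Adding the two results, we get
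\[
0\le4\gamma\le F_V=\int_0^\infty\left(e^{-\sigma A}D_Ve^{-\sigma A}-e^{-\sigma B}D_Ve^{-\sigma B}\right)d\sigma ,
\]
where all matrices are extended by zero to $V^\perp$.

The operators $A^{-1}\Pi_V$ are bounded by $1/\nu$. They increase with $V$, because
\[
\langle f,A^{-1}\Pi_Vf\rangle=\max_{h\in V}\,[2\langle f,h\rangle-\langle h,(\alpha+\nu)h\rangle].
\]
So they converge strongly, and so do their continuous functions $e^{-\sigma A}\Pi_V$, $\sigma>0$. The same holds for $B$. These exponentials are bounded by $e^{-\sigma\nu}$ and $D$ is compact, so $F_V$ converges in operator norm.

Let $\Pi$ run through finite-rank projections increasing to the identity, and put $\Pi^\perp=1-\Pi$. Since the $F_V$ form a norm convergent sequence of compact operators, $\sup_V\|\Pi^\perp\gamma\Pi^\perp\|\to0$. By (\ref{number}), the mean number of particles outside the range of $\Pi$,
\[
\Tr\Pi^\perp\gamma\Pi^\perp\le\|\Pi^\perp\gamma\Pi^\perp\|^{1-\ell/2}\,\Tr\gamma^{\ell/2},
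\]
tends to zero uniformly in $V$. The mean total number is bounded. Therefore all the $\Omega_{V,\nu}$ lie within any prescribed distance of one finite-dimensional space, namely that of states with boundedly many particles, all in the range of a suitable $\Pi$. This proves the compactness.

\subsection*{The classical flow}

Hamilton's equations for (\ref{class}) are
\begin{equation}\label{flow}
\dot z=-i\alpha z-iD\,{\rm Re}\,z .
\end{equation}
By Calder\'on's theorem \cite{Ca}, the commutator of a Lipschitz function with $\sqrt{-\Delta}$ is bounded in $L^2$. Hence $[n,\omega]$ is bounded, and
\[
|\langle\alpha f,\omega f\rangle-\langle\omega f,\alpha f\rangle|\lesssim\|\omega^{1/2}f\|^2,\qquad \|\alpha f\|\lesssim\|\omega f\| .
\]
These are the hypotheses of Nelson's commutator theorem (\cite{RS}, Theorem X.37). It follows that $\alpha$ is essentially self-adjoint on every core of $\omega$, in particular on the complex span of $\bigcup V$. On this core $\alpha_Vf\to\alpha f$. Hence $e^{-it\alpha_V}\to e^{-it\alpha}$ strongly (\cite{RS}, Theorems VIII.25 and VIII.21).

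The last term of (\ref{flow}) is a bounded perturbation. The Dyson series therefore defines the flow $S(t)$ on $L^2$, and shows term by term that the cutoff flows $S_V(t)$ converge to it strongly.

\subsection*{The limit}

Let $\hat W(z)$ be the Weyl displacement operators. They are strongly continuous in $z$ and act irreducibly on Fock space. They satisfy
\[
e^{-it\hat H_V}\hat W(z)=\hat W(S_V(t)z)e^{-it\hat H_V}.
\]
From any subsequence of cutoffs, extract a further one along which $\Omega_{V,1/k}$ converges in norm to a vector $\Omega_k$ for every positive integer $k$. Fix $t$, and let $\hat G$ be a weak limit point of $e^{-it\hat H_V}$ along this subsequence. Then
\begin{equation}\label{two}
\hat G\hat W(z)=\hat W(S(t)z)\hat G,\qquad
\lim_{k\to\infty}\langle\Omega_k,\hat G\Omega_k\rangle=1 .
\end{equation}
The second relation follows from (\ref{low}) and the inequality $|e^{-it\lambda}-1|\le|t|\lambda$ for $\lambda\ge0$.

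By the first relation, $\hat G^*\hat G$ and $\hat G\hat G^*$ commute with all Weyl operators, so they are numbers. By the second, $\|\hat G\|=1$. Thus $\hat G$ is unitary. The first relation determines it up to a phase, and the second fixes the phase. So there is only one limit point. Since it is unitary, the convergence is strong.

The limits for different $t$ form a measurable unitary group in a separable space. By the theorems of von Neumann and Stone, it has the form $e^{-it\hat H}$. Bounded continuous functions of $\hat H_V$ then converge strongly to those of $\hat H$ (\cite{RS}, Theorems VIII.20 and VIII.21). Hence $\hat H\ge0$ and $\hat P_V\to e^{-\hat H}$. By (\ref{low}), $\langle\Omega_k,e^{-\hat H}\Omega_k\rangle\to1$, so that $\inf{\rm spec}\,\hat H=0$.

Two self-adjoint operators whose groups implement $S(t)$ differ by a constant. The constant is zero if both spectra begin at zero. So $\hat H$ is the same for all subsequences and all sequences of cutoffs, and the whole sequence converges. Finally, $e^{-\hat H}\Omega\ne0$ and $\langle\Omega,e^{-\hat H}\Omega\rangle>0$. Thus $\Psi_V$ converges, and its mean particle number is bounded by (\ref{overlap}). Theorem A is proved.

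\subsection*{Consequences for the evolution}

The operator $\hat P$ is local. Indeed, smooth Cauchy data with compact support outside $\overline\cO$ are stationary under (\ref{flow}), so $\hat P$ commutes with their Weyl operators.

The operator $\hat H$ is unbounded. Otherwise $\hat W(S(t)z)$ would be norm continuous in $t$. Distinct Weyl operators are at distance $2$, so $S(t)$ would be the identity, which contradicts $\alpha\ne0$. Consequently $\hat P$ is injective and has norm one, but $\|\hat P\psi\|$ is arbitrarily small for suitable unit vectors $\psi$.

Now let finitely many regions satisfy (\ref{hyp}). Products of strongly convergent contractions converge strongly, so the sequence (\ref{chain}) is the limit of its cutoff versions. It is an injective contraction. Because of the factor $\hat P_1$ it has no bounded inverse, and no multiple of it is an isometry. The loss of unitarity proposed in \cite{Sh1} therefore does take place for such regions, and later regions cannot compensate for it.

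\section{Blunt edges and additional dimensions}

I now turn to Theorem B. It is enough to prove that
\begin{equation}\label{zero}
\langle\Omega,\Psi_V\rangle\to0 .
\end{equation}
Indeed, the particle number then diverges by (\ref{overlap}). Further, $\hat P_V$ preserves positivity of wave functions, by the Trotter formula, and $\hat P_V^2\le\hat P_V$. For the vectors $\psi=e^{i\hat q(f)}\Omega$ with real $f\in L^2$, this gives
\[
|\langle\psi,\Psi_V\rangle|\le\langle\Omega,\Psi_V\rangle,\qquad
\|\hat P_V\psi\|\le\|\hat P_V\Omega\|\le\langle\Omega,\Psi_V\rangle .
\]
These vectors span a dense set, so the other two assertions follow.

Suppose, on the contrary, that $\langle\Omega,\Psi_V\rangle\ge c>0$ along a subsequence. I shall derive a condition on $n$, valid for any Lipschitz thickness, and then show that it is violated.

\subsection*{A necessary condition}

The function $Z(y)=\langle\Omega,e^{-y\hat H_V}\Omega\rangle$ is logarithmically convex. Hence $\langle\Omega,\psi_{X(y)}\rangle^2=Z(y)^2/Z(2y)$ does not increase, and it is at least $c^2$ for $0\le y\le1$. Put $C(y)=(X-1)(X+1)^{-1}$. Then $\|C\|\le1$ and $1-C^2=(1+\gamma)^{-1}$. By (\ref{gauss}),
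\[
\|C(y)\|_2^2\le-\log\det(1-C^2)\le-4\log c,\qquad 0\le y\le 1 .
\]
Equation (\ref{ric}) becomes
\[
2C'=D_V-(\alpha_V+\beta_V)C-C(\alpha_V+\beta_V)+CD_VC,\qquad C(0)=0 .
\]
Integrating over $0\le y\le1$, we obtain for $f\in V$
\begin{equation}\label{identity}
\langle f,Df\rangle=2\langle(\alpha+\beta)f,M_1f\rangle+\langle f,M_0f\rangle ,
\end{equation}
where $M_1=\int_0^1C\,dy$ and $M_0=2C(1)-\int_0^1CD_VC\,dy$. In view of (\ref{Dbound}), both operators have bounded Hilbert--Schmidt norms. Pass to their weak limits along a subsequence. Then (\ref{identity}) holds with two fixed Hilbert--Schmidt operators for all $f\in\bigcup V$, and by continuity for all real $f\in H^1$.

I test this identity on wave packets. Let $\varphi\ne0$ be a radial function whose Fourier transform $\Phi$ is smooth, non-negative and supported in $1<|\xi|<2$. For $0<s\le1$ put $f_{x,s}(x')=s^{-d/2}\varphi((x'-x)/s)$. A change of variables gives
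\[
s\langle f_{x,s},Df_{x,s}\rangle=\Theta(x,s)\equiv\int n(x+sh)\,\vartheta_{ms}(h)\,dh .
\]
Here $\vartheta_\mu=|R\,\omega^{1/2}\varphi|^2-(\omega^{1/2}\varphi)^2$, with $R$ and $\omega$ taken at mass $\mu$. For $0\le\mu\le m$ these radial functions form a bounded set in Schwartz space. Their Fourier transforms are
\[
\hat\vartheta_\mu(k)=-\frac1{2(2\pi)^d}\int\Phi(\xi)\Phi(\xi+k)\sqrt{\omega(\xi)\omega(\xi+k)}\;|\rho(\xi)-\rho(\xi+k)|^2d\xi .
\]
If $k_\perp$ is the part of $k$ orthogonal to $\xi$, then $|\rho(\xi)-\rho(\xi+k)|\ge|k_\perp|/\omega(\xi+k)$. Therefore, for some $k_0>0$ and uniformly in $\mu$,
\begin{equation}\label{theta}
\hat\vartheta_\mu(0)=0,\qquad-\hat\vartheta_\mu(k)\gtrsim|k|^2\quad\mbox{for }|k|\le k_0 .
\end{equation}

Since $n(x+sh)\lesssim n(x)+s|h|$, the functions $n\,\omega^{1/2}f_{x,s}$ and $nR\,\omega^{1/2}f_{x,s}$ have norms $\lesssim(n(x)+s)s^{-1/2}$ in $L^2$ and $\lesssim(n(x)+s)s^{-3/2}$ in $H^1$. By interpolation, $\|(\alpha+\beta)f_{x,s}\|\lesssim(n(x)+s)/s$. Thus (\ref{identity}) implies
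\[
\frac{|\Theta(x,s)|}{n(x)+s}\lesssim\|M_1f_{x,s}\|+\|M_0f_{x,s}\| .
\]
The operator $\int_0^1ds\,s^{-d-1}\int dx\,|f_{x,s}\rangle\langle f_{x,s}|$ is the bounded Fourier multiplier $\int_0^1\Phi(s\xi)^2ds/s$. Squaring the last inequality and integrating, we arrive at the condition
\begin{equation}\label{J}
J=\int_0^1\frac{ds}{s^{d+1}}\int\frac{\Theta(x,s)^2}{(n(x)+s)^2}\,dx\lesssim\|M_1\|_2^2+\|M_0\|_2^2<\infty .
\end{equation}

\subsection*{Violation of the condition}

The denominator in (\ref{J}) is bounded. So Plancherel's theorem and (\ref{theta}) give
\begin{equation}\label{Pl}
J\gtrsim\int dk\,|k|^4|\hat n(k)|^2\int_0^{\min(1,\,k_0/|k|)}s^{3-d}ds .
\end{equation}
For $d\ge4$ the inner integral diverges, and $J=\infty$ for every $n\ne0$.

Let $d=3$ and $p=1$. By (\ref{Pl}), a finite $J$ requires $\nabla n\in H^{1/2}$, that is,
\[
\int\|\nabla n(\cdot+h)-\nabla n\|^2\,|h|^{-4}dh<\infty .
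\]
But $\nabla n$ jumps across $\partial\cO$. The squared norm is therefore $\gtrsim|h|$ for small $h$, and the integral diverges.

There remains the case $d=3$, $1<p\le3$. Let $x\in\cO$ be at a small distance $\delta$ from the edge. Then $n(x)$ is comparable with $\delta^p$, and
\[
\Delta n(x)=p(p-1)w^{p-2}|\nabla w|^2+pw^{p-1}\Delta w\gtrsim\delta^{p-2}.
\]
The value $n(x+sh)$ differs from its second order Taylor polynomial at $x$ by $O(\delta^{p-3}|sh|^3)$ for all $h$. For $|sh|\le\delta/2$ this is Taylor's theorem. For $|sh|>\delta/2$, both $n(x+sh)\lesssim|sh|^p$ and each term of the polynomial obey this bound, because $p\le3$. Since $\vartheta_\mu$ is radial and has zero integral,
\[
\Theta(x,s)=b_{ms}\,s^2\Delta n(x)+O(s^3\delta^{p-3}),\qquad
b_\mu=\frac16\int|h|^2\vartheta_\mu(h)\,dh .
\]
By (\ref{theta}), $b_\mu\gtrsim1$.

Now restrict the integral (\ref{J}) to $n(x)\le s\le2n(x)$, that is, to wavelengths of the order of the local thickness. There $s/\delta\lesssim\delta^{p-1}$ is small, and so $\Theta\gtrsim s^2\delta^{p-2}$. For a small $\delta_0$ we find
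\[
J\gtrsim\int_{x\in\cO,\ \delta<\delta_0}\frac{\delta^{2p-4}}{n(x)}\,dx\gtrsim\int_0^{\delta_0}\delta^{p-4}d\delta=\infty .
\]
In each case (\ref{J}) is contradicted. This proves (\ref{zero}) and Theorem B.

\section{Discussion}

The substitution $t\to-iy$ produces the expression (\ref{formal}) for any shape of the region and in any dimension. The quantum field is more selective. Among the regions (\ref{power}) with $d\ge3$, it admits exactly those with $d=3$ and $p>3$. A lens whose faces meet at a finite angle, $p=1$, is excluded however small the angle is.

The threshold has a geometrical meaning. The only independent components of the curvature of (\ref{metric}) in an orthonormal frame are $-\partial_i\partial_jn/n$, so that
\[
\int_{\rm P}R_{\mu\nu\lambda\sigma}R^{\mu\nu\lambda\sigma}\sqrt g\,d^4x=4\int_\cO\frac{|\nabla^2n|^2}{n}\,dx .
\]
For a cusp, $p>1$, this integral is finite exactly when $p>3$. Within the family (\ref{power}), then, a four-dimensional cusp is admissible if and only if its curvature is square integrable. Sakharov's paper also deals with the question of what singles out the observed number of dimensions. It is curious that four is the largest dimension in which a bounded region of the type (\ref{metric}) can act on Fock space.

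Theorem A does not contradict the absence of spatially averaged quantum inequalities \cite{FHR}. There one subtracts the vacuum expectation value of (\ref{class}), whereas here one subtracts its lowest energy. The difference between the two constants need not remain finite as the cutoff is removed. It affects only the normalization of the path integral.

One may ask how the non-unitary step should be interpreted. Suppose that $\psi\to\hat P\psi/\|\hat P\psi\|$ were a deterministic law. Then the region could be detected at once in any ball outside $\overline\cO$, by an argument familiar from the theory of strictly localized states \cite{Li}. Indeed, assume that all Weyl operators $\hat W$ of the ball keep their vacuum expectation values, and put $\lambda=\|\hat P\Omega\|^2$. By locality, $\langle\hat W\Omega,(\hat P^2-\lambda)\Omega\rangle=0$. The vectors $\hat W\Omega$ span a dense set by the Reeh--Schlieder theorem \cite{ReS}. So $\hat P^2\Omega=\lambda\Omega$, hence $\hat P^2\hat W\Omega=\lambda\hat W\Omega$, and $\hat P^2=\lambda$. This was excluded in Section 4.

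A causal interpretation is available because $\hat P$ is bounded. The operators $\hat P$ and $(1-\hat P^2)^{1/2}$ describe the two outcomes of a local quantum operation. After summation over the outcomes, all expectation values outside $\overline\cO$ are unchanged. The appearance of a P region can thus be regarded as one outcome of a random event.

The actual probability of such an event is not determined here. It would require the gravitational part of the path integral, with the questions of gauge fixing raised in \cite{Sh1}. Nor have I treated non-static regions, non-Lipschitz edges, non-minimal coupling or interacting fields. What has been shown is that the matter factor of the path integral already restricts which static bounded regions can contribute to the evolution (\ref{chain}).

\begin{thebibliography}{99}
\bibitem{Sakh} A. D. Sakharov, ``Cosmological transitions with changes in the signature of the metric'', {\it Zh. Eksp. Teor. Fiz.} {\bf 87} (1984) 375.
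\bibitem{Sh1} T. P. Shestakova, ``On A. D. Sakharov's hypothesis of cosmological transitions with changes in the signature of the metric'', {\it Universe} {\bf 7} (2021) 151, arXiv:2106.09416.
\bibitem{Sh2} T. P. Shestakova, ``The birth of the Universe as a result of the change of the metric signature'', arXiv:2207.02689.
\bibitem{DMT} T. Dray, C. A. Manogue and R. W. Tucker, ``Particle production from signature change'', {\it Gen. Rel. Grav.} {\bf 23} (1991) 967.
\bibitem{WWV} A. White, S. Weinfurtner and M. Visser, ``Signature change events: A challenge for quantum gravity?'', arXiv:0812.3744.
\bibitem{KS} M. Kontsevich and G. Segal, ``Wick rotation and the positivity of energy in quantum field theory'', {\it Quart. J. Math.} {\bf 72} (2021) 673.
\bibitem{Fl} \'E. \'E. Flanagan, ``Quantum inequalities in two-dimensional Minkowski spacetime'', {\it Phys. Rev.} {\bf D56} (1997) 4922.
\bibitem{FH} C. J. Fewster and S. Hollands, ``Quantum energy inequalities in two-dimensional conformal field theory'', {\it Rev. Math. Phys.} {\bf 17} (2005) 577.
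\bibitem{HT} A. G. Henriques and J. E. Tener, ``Integrating positive energy representations of the Virasoro algebra'', arXiv:2506.08684.
\bibitem{TV} C. G. Torre and M. Varadarajan, ``Functional evolution of free quantum fields'', arXiv:hep-th/9811222.
\bibitem{FHR} L. H. Ford, A. D. Helfer and T. A. Roman, ``Spatially averaged quantum inequalities do not exist in four-dimensional spacetime'', {\it Phys. Rev.} {\bf D66} (2002) 124012.
\bibitem{He} A. D. Helfer, ``The Hamiltonians of linear quantum fields: II. Classically positive Hamiltonians'', arXiv:hep-th/9908012.
\bibitem{NNS} P. T. Nam, M. Napi\'orkowski and J. P. Solovej, ``Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations'', arXiv:1508.07321.
\bibitem{De} J. Derezi\'nski, ``Bosonic quadratic Hamiltonians'', arXiv:1608.03289.
\bibitem{GH} G. W. Gibbons and J. B. Hartle, ``Real tunneling geometries and the large-scale topology of the universe'', {\it Phys. Rev.} {\bf D42} (1990) 2458.
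\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Bh} R. Bhatia, {\it Matrix Analysis}, Springer, 1997, Chapters II and IV.
\bibitem{Ca} A. P. Calder\'on, ``Commutators of singular integral operators'', {\it Proc. Nat. Acad. Sci. USA} {\bf 53} (1965) 1092.
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vols. I and II, Academic Press, 1972 and 1975.
\bibitem{Li} A. L. Licht, ``Strict localization'', {\it J. Math. Phys.} {\bf 4} (1963) 1443.
\bibitem{ReS} H. Reeh and S. Schlieder, ``Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern'', {\it Nuovo Cim.} {\bf 22} (1961) 1051.
\end{thebibliography}

\end{document}
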